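\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Lp}{\mathbb L_p}
\newcommand{\Li}{\mathbb L_\infty}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\om}{\omega_\varphi^r}
\newcommand{\tom}{\tilde\omega_\varphi^r}

\title{A short proof of the direct and inverse theorems for polynomial approximation with doubling weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be a doubling weight on $[-1,1]$, and let $w_n$ be its average at the scale $n^{-1}\sqrt{1-x^2}+n^{-2}$. Kopotun proved that, for $0<p\le\infty$, $r\in\N$ and $0<\alpha<r-1/\lambda_p$,
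\[ \tag{$\ast$}
E_n(f)_{p,w_n}=O(n^{-\alpha})\iff \om(f,n^{-1})_{p,w_n}=O(n^{-\alpha}),
\]
where $\lambda_p=p$ for finite $p$ and $\lambda_\infty=1$. We give a short proof of $(\ast)$ and of the direct and inverse estimates behind it. One argument covers all $p$. It uses a discrete maximal function and an explicit polynomial partition of unity, and it quotes only Whitney's theorem and the Markov and Bernstein inequalities in the uniform norm.

For finite $p$, the proof also gives a stronger inverse estimate, so that $(\ast)$ holds for all $0<\alpha<r$.
\end{abstract}

\section{Introduction and main results}

All functions below are real valued and Borel measurable. For a weight $v\ge0$ on $[-1,1]$, put $\norm{f}{p,v}:=\|v^{1/\lambda_p}f\|_{\Lp[-1,1]}$, $0<p\le\infty$, where $\lambda_p:=p$ if $p<\infty$ and $\lambda_\infty:=1$. Let $\Pi_n$ be the space of polynomials of degree less than $n$, and let $E_n(f)_{p,v}:=\inf_{P\in\Pi_n}\norm{f-P}{p,v}$.

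Throughout, $w$ is a \emph{doubling weight}. This means that $w\ge0$ is integrable, vanishes off $[-1,1]$, is not a.e.\ zero, and satisfies $w(2I)\le Lw(I)$ for every interval $I\subset[-1,1]$. Here $w(I):=\int_Iw$, and $2I$ is the concentric interval of twice the length. The Mastroianni--Totik averages of $w$ are
\[
w_n(x):=\frac1{\rho_n(x)}\int_{x-\rho_n(x)}^{x+\rho_n(x)}w(u)\,du,\qquad
\rho_n(x):=\frac{\varphi(x)}n+\frac1{n^2},\qquad \varphi(x):=\sqrt{1-x^2}.
\]
For $r\in\N$ and an interval $J$, set
\[
\Delta_t^r(f,x,J):=\sum_{k=0}^r(-1)^{r-k}\binom rk f\bigl(x+(k-r/2)t\bigr)
\]
if $x\pm rt/2\in J$, and $\Delta_t^r(f,x,J):=0$ otherwise. We omit $J$ when $J=[-1,1]$. The modulus of smoothness and its averaged version are
\[
\om(f,\tau)_{p,v}:=\sup_{0<h\le\tau}\norm{\Delta^r_{h\varphi}f}{p,v},\qquad
\tom(f,\tau)_{p,v}:=\Bigl(\frac1\tau\int_0^\tau\norm{\Delta^r_{h\varphi}f}{p,v}^p\,dh\Bigr)^{1/p},
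\]
where $\Delta^r_{h\varphi}f(x):=\Delta^r_{h\varphi(x)}(f,x)$, and $\tom:=\om$ if $p=\infty$. Thus $\tom\le\om$.

Following \cite{K}, for $\delta,\gamma\ge0$ we write $w\in\W^{\delta,\gamma}_\Lambda$ if
\begin{equation}\label{class}
\Bigl(\frac{\varphi(x)}{m\rho_m(x)}\Bigr)^\gamma w_n(x)\le\Lambda\Bigl(\frac nm\Bigr)^\delta w_m(x),\qquad m\le n,\quad |x|\le1 .
\end{equation}
Every doubling weight is in $\W^{1,1}_1$, because $\varphi w_n\le n\rho_nw_n\le n\rho_mw_m$.

Positive constants $c$, and those implicit in $\sim$, may change at each occurrence. They depend only on $r$, $p$, $L$ and on those of the parameters $A,b,\nu,\vartheta,\delta,\gamma,\Lambda$ that appear in the statement at hand. We also put $\theta:=\min\{p,1\}$.

For $p=\infty$, Mastroianni and Totik \cite{MT01} obtained a direct estimate, and an inverse estimate that loses two orders of smoothness. Kopotun reduced the loss to one order and treated all $p$; see \cite[Theorems 5.3, 7.3, 7.9]{K} and their corollaries.

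\begin{theorema}[Kopotun]\label{thmA}
Let $0<p\le\infty$, $r\in\N$ and $f\in\Lp[-1,1]$.
\begin{enumerate}
\item[\rm(i)] If $n\ge r$, $0<\vartheta\le1$ and $\nu_0\in\N$, then some $P_n\in\Pi_n$ satisfies
\[
\norm{f-P_n}{p,w_n}+\|\rho_n^\nu P_n^{(\nu)}\|_{p,w_n}\le c\,\tom(f,\vartheta/n)_{p,w_n},\qquad r\le\nu\le\nu_0,
\]
with $c$ depending also on $\nu_0$.
\item[\rm(ii)] If $w\in\W^{\delta,\gamma}_\Lambda$ with $\gamma\le r\lambda_p$, and $\sigma:=\delta/\lambda_p$, then
\begin{equation}\label{inverse}
\om(f,\vartheta_0/n)_{p,w_n}\le\frac c{n^{r-\sigma}}\Bigl(\sum_{k=1}^nk^{(r-\sigma)\theta-1}E_k(f)_{p,w_k}^\theta\Bigr)^{1/\theta},
\end{equation}
where $\vartheta_0=1$ if $p\ge1$, and $\vartheta_0$ is a small constant if $p<1$.
\item[\rm(iii)] For every doubling weight, $(\ast)$ holds whenever $0<\alpha<r-1/\lambda_p$.
\end{enumerate}
\end{theorema}

We prove all of Theorem~\ref{thmA}. In fact, we obtain \eqref{inverse} with $\vartheta_0=1$ for every $p$, and with $\sigma=0$ for every doubling weight when $p<\infty$. Hence, for finite $p$, $(\ast)$ holds for $0<\alpha<r$. It is asked in \cite[Section 7]{K} whether \eqref{inverse} is sharp; for $p<\infty$ and $\delta>0$ it is therefore not.

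The proof in \cite{K} smooths a spline by means of integrated Dzyadyk type kernels, replaces $w_n^{1/\lambda_p}$ by a polynomial, and uses Markov--Bernstein inequalities in $\Lp$. It needs two different proofs of (ii). The one for $p\ge1$ imports integral estimates for differences, and the one for $p<1$ sums full Taylor expansions while tracking the constants for derivatives of all orders. None of this is needed here, for the following reasons.
\begin{itemize}
\item Errors and derivatives are bounded, on each Chebyshev interval, by a \emph{maximum} of local means. These bounds are proved without weights and in the same way for all $p$. Lemma~\ref{maximal} turns them into weighted estimates.
\item Equally spaced translates of a Jackson kernel add up to a constant, however many of them there are beyond its degree. So the mesh can be chosen independently of the degree, and no rescaling of $n$ or separate treatment of small $n$ is required.
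\item The same partition of unity localizes the uniform Markov--Bernstein inequality. The mean value theorem then estimates the differences of a polynomial, also for $p<1$.
\end{itemize}

The individual devices have a history. Passing from local Whitney approximants to the modulus $\om$ follows DeVore, Leviatan and Yu \cite{DLY} and \cite{K}. Patching by polynomial partitions of unity goes back to Dzyadyk and Konovalov \cite{DK}, and Dai and Prymak \cite{DP} use it to prove unweighted Jackson inequalities for all $p>0$. Discrete sums of Jackson kernels are classical; see, e.g., \cite{BS}. Our maximal function is a discrete relative of Peetre's \cite{Pe}, which Dai \cite{Dai} applied to polynomials and doubling weights. The absence of a loss for $p<\infty$ reflects the equivalence of the $w$- and $w_n$-norms on polynomials \cite{MT00,Er}. No result of these papers is assumed below. The only results that we quote are \eqref{whitney} and \eqref{markov}, both unweighted and both also used in \cite{K}.

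Section~\ref{weights} introduces the maximal function, and Section~\ref{unity} the partition of unity. The direct estimate is proved in Section~\ref{direct}. Section~\ref{mb} contains the local Markov--Bernstein inequality and completes part (i). Parts (ii) and (iii) are proved in Section~\ref{converse}.

\section{Doubling weights and a maximal function}\label{weights}

Write $\br{k}:=1+|k|$. The Chebyshev partition of order $N\in\N$ consists of the intervals
\[
I_j:=\bigl[\cos(j\pi/N),\ \cos((j-1)\pi/N)\bigr],\qquad 1\le j\le N .
\]
With $t_j:=(j-\frac12)\pi/N$, we have $|I_j|=2\sin\frac\pi{2N}\,\sin t_j$. Since $\sin t_j\ge1/N$ and $|\sin t-\sin t_j|\le|t-t_j|$, it follows that
\begin{equation}\label{lengths}
|I_j|\sim\rho_N(x)\quad(x\in I_j),\qquad |I_i|\le\pi\br{i-j}|I_j| .
\end{equation}
So, if $H_{ij}$ is the smallest interval containing $I_i$ and $I_j$, then
\begin{equation}\label{hull}
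|H_{ij}|\le\pi\br{i-j}^2|I_l|\qquad\text{whenever } I_l\subset H_{ij}.
\end{equation}
Also by \eqref{lengths}, the intervals lying strictly between $I_i$ and $I_j$ have total length at least $\pi^{-1}|I_i|\sum_{k=2}^{|i-j|}1/k$. As the harmonic series diverges,
\begin{equation}\label{near}
x\in I_i,\quad y\in I_j,\quad |x-y|\le A\rho_N(x)\quad\Longrightarrow\quad|i-j|\le c .
\end{equation}

The first lemma is standard (cf.\ \cite{MT00}). Put $s:=\log_{3/2}L$.

\begin{lemma}\label{cells}
Let $n\le N\le An$. Then, for $1\le i,j\le N$,
\begin{equation}\label{mass}
w(I_i)\le c\br{i-j}^{2s}w(I_j)\qquad\text{and}\qquad w_n(x)\sim w(I_i)/|I_i|,\quad x\in I_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $I\subset J\subset[-1,1]$ be closed intervals. Replacing $I$ by $2I\cap J$ multiplies $w(I)$ by at most $L$, and either produces $J$ or multiplies $|I|$ by at least $3/2$. Iterating, we get
\[
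w(J)\le L\,(|J|/|I|)^s\,w(I).
\]
The choice $I=I_j$, $J=H_{ij}$ gives the first claim, by \eqref{hull}. For the second, let $B:=[x-\rho_n(x),x+\rho_n(x)]\cap[-1,1]$. The intervals $B$, $I_i$ and $B\cup I_i$ all have length $\sim\rho_n(x)$, and so $w(B)\sim w(B\cup I_i)\sim w(I_i)$.
\end{proof}

Taking $N=n$ and using \eqref{lengths} and \eqref{near}, we see in particular that
\begin{equation}\label{slow}
w_m\sim w_n\ \text{ if } m\le n\le2m,\qquad w_n(x)\sim w_n(y)\ \text{ if }|x-y|\le A\rho_n(x).
\end{equation}

For a function $g$ on $[-1,1]$, define the local means and their maximal function by
\[
[g]_j:=|I_j|^{-1/p}\norm{g}{\Lp(I_j)},\qquad g_i^*:=\max_{1\le j\le N}\br{i-j}^{-a}[g]_j,\qquad a:=\frac{2s+3}{\lambda_p},
\]
where $1/\infty:=0$. Let $g^*$ be the step function equal to $g_i^*$ inside $I_i$. Since $\br{i-l}\le\br{i-j}\br{j-l}$, we have
\begin{equation}\label{shift}
g_j^*\le\br{i-j}^ag_i^* .
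\end{equation}
If $n\le N\le An$, then \eqref{mass} gives
\begin{equation}\label{discrete}
\norm{g}{p,w_n}^p\sim\sum_{i=1}^Nw(I_i)[g]_i^p\quad(p<\infty),\qquad
\norm{g}{\infty,w_n}\sim\max_{1\le i\le N}\frac{w(I_i)}{|I_i|}\,[g]_i .
\end{equation}

\begin{lemma}\label{maximal}
If $n\le N\le An$ and $0<p\le\infty$, then $\norm{g^*}{p,w_n}\le c\norm{g}{p,w_n}$.
\end{lemma}

\begin{proof}
For $p<\infty$, bound the maximum by a sum and use \eqref{mass}:
\[
w(I_i)(g_i^*)^p\le c\sum_{j=1}^N\br{i-j}^{-3}w(I_j)[g]_j^p .
\]
Now sum over $i$ and apply \eqref{discrete}. For $p=\infty$, the claim follows from \eqref{discrete} and $w(I_i)/|I_i|\le c\br{i-j}^{2s+1}w(I_j)/|I_j|$.
\end{proof}

\section{Partition of unity}\label{unity}

\begin{lemma}\label{partition}
Let $b>0$, and let $d,N\in\N$ satisfy $d\le N\le Ad$. There are $u_1,\dots,u_N\in\Pi_d$ with $\sum_{j=1}^Nu_j\equiv1$ such that, for all $i$ and $j$,
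\[
0\le u_j\le c\br{i-j}^{-b}\ \text{ on }I_i,\qquad u_j\ge c\ \text{ on }I_j .
\]
\end{lemma}

\begin{proof}
Put $k:=\lceil b\rceil$ and $\mu:=\lceil d/k\rceil$, so that $N/(Ak)\le\mu\le N$. The Jackson kernel
\[
K(t):=\Bigl(\frac{\sin(\mu t/2)}{\mu\sin(t/2)}\Bigr)^{2k}
\]
is an even trigonometric polynomial of degree $k(\mu-1)<d$, and $0\le K\le1$. Hence
\[
U_j(\cos t):=K(t-t_j)+K(t+t_j)
\]
defines $U_j\in\Pi_d$. The $2N$ points $\pm t_j$ are equally spaced modulo $2\pi$, and $K$ has degree less than $2N$. Therefore $\sum_jU_j$ is a constant, say $S$.

Let $t\in[0,\pi]$ and $\cos t\in I_i$. If $i\ne j$, then
\[
\sin\frac{t+t_j}2\ge\Bigl|\sin\frac{t-t_j}2\Bigr|\ge\frac{|t-t_j|}\pi\ge\frac{\br{i-j}}{4N}.
\]
Thus $U_j(\cos t)\le c\br{i-j}^{-2k}$, and this is also true for $i=j$. If $i=j$, then $|t-t_j|\le\pi/(2\mu)$, whence $U_j(\cos t)\ge K(t-t_j)\ge(2/\pi)^{2k}$. These two bounds show that $S\sim1$, and we take $u_j:=U_j/S$.
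\end{proof}

\section{Weighted approximation: the Jackson type estimate}\label{direct}

\subsection{Auxiliary results}

We use Whitney's theorem in its integral form \cite[Theorem 7.1, p.~195, and Lemma 7.2, p.~191]{PP}. If $0<p\le\infty$, $J$ is a compact interval and $f\in\Lp(J)$, then some $q\in\Pi_r$ satisfies
\begin{equation}\label{whitney}
\norm{f-q}{\Lp(J)}\le c(r,p)\,|J|^{-1/p}\norm{\Delta_t^r(f,x,J)}{\Lp(J\times(0,\infty),\,dx\,dt)} .
\end{equation}
(For $p=\infty$, the last norm equals the usual $\sup_{t>0}\norm{\Delta_t^r(f,\cdot,J)}{\Li(J)}$, because $t\mapsto\Delta_t^r(f,\cdot,J)$ is continuous in $\mathbb L_1(J)$.)

In the rest of this section, $f\in\Lp[-1,1]$, $n\ge r$ and $0<\vartheta\le1$ are fixed, and
\[
\tau:=\vartheta/n,\qquad N:=\lceil4\pi/\tau\rceil,\qquad J_j:=I_{j-1}\cup I_j\quad(I_0:=\emptyset).
\]
Note that $n\le N\le14n/\vartheta$. Define
\[
F(x):=\Bigl(\frac1\tau\int_0^\tau|\Delta^r_{h\varphi(x)}(f,x)|^p\,dh\Bigr)^{1/p},
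\]
with the essential supremum over $0<h\le\tau$ if $p=\infty$. By Fubini's theorem,
\begin{equation}\label{fubini}
\norm{F}{p,w_n}\le\tom(f,\tau)_{p,w_n}.
\end{equation}

\begin{lemma}\label{local}
There are $q_1,\dots,q_N\in\Pi_r$ such that, for all $i$ and $j$,
\begin{equation}\label{chain}
[f-q_i]_i\le cF_i^*\qquad\text{and}\qquad\norm{q_i-q_j}{\Li(H_{ij})}\le c\br{i-j}^{a+2r}F_i^* .
\end{equation}
\end{lemma}

\begin{proof}
Let $q_j$ be given by \eqref{whitney} for $J=J_j$. We first claim that
\[
t>0,\quad x\pm rt/2\in J_j\quad\Longrightarrow\quad t\le\tau\varphi(x).
\]
By symmetry, assume that $x\ge0$. Then $x=\cos\psi$ and $x+rt/2=\cos\psi'$, where $0\le\psi'<\psi\le\pi/2$ and $\psi-\psi'\le2\pi/N\le\tau/2$. So $rt/2\le(\psi-\psi')\sin\psi\le\tau\varphi(x)/2$, as claimed.

The substitution $t=h\varphi(x)$ now gives, for $x\in J_j$,
\[
\norm{\Delta_t^r(f,x,J_j)}{\Lp((0,\infty),\,dt)}\le(\tau\varphi(x))^{1/p}F(x)\le c|J_j|^{1/p}F(x).
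\]
Hence $\norm{f-q_j}{\Lp(J_j)}\le c\norm{F}{\Lp(J_j)}$, and by \eqref{lengths} we get $[f-q_j]_l\le cF_l^*$ whenever $I_l\subset J_j$. This contains the first estimate in \eqref{chain}. Since $I_l\subset J_l\cap J_{l+1}$, it also yields
\[
[q_l-q_{l+1}]_l\le cF_l^*,\qquad 1\le l<N .
\]

If $q\in\Pi_r$ and $I_l$ is contained in an interval $H$, then $\norm{q}{\Li(H)}\le c(|H|/|I_l|)^{r-1}[q]_l$. Indeed, after $I_l$ is mapped affinely onto $[0,1]$, the coefficients of $q$ are bounded by $c[q]_l$, because $\Pi_r$ is finite dimensional. So, for $\min\{i,j\}\le l<\max\{i,j\}$, \eqref{hull} and \eqref{shift} give
\[
\norm{q_l-q_{l+1}}{\Li(H_{ij})}\le c\br{i-j}^{2r-2}F_l^*\le c\br{i-j}^{a+2r-2}F_i^* .
\]
Adding these $|i-j|$ inequalities proves the second estimate.
\end{proof}

\subsection{Jackson type estimate}

\begin{theorem}\label{jackson}
Let $0<p\le\infty$, $f\in\Lp[-1,1]$, $n\ge r$ and $0<\vartheta\le1$. Then some $P_n\in\Pi_n$ satisfies
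\[
\norm{f-P_n}{p,w_n}\le c\,\tom(f,\vartheta/n)_{p,w_n}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{partition} with $b=a+2r+2$ and $d=n-r+1$, which is allowed since $n/r\le d\le n$. Put
\[
P_n:=\sum_{j=1}^Nq_ju_j\in\Pi_n .
\]
On $I_i$ we have, by \eqref{chain},
\begin{equation}\label{patch}
|P_n-q_i|\le\sum_{j=1}^N|q_j-q_i|\,u_j\le cF_i^*\sum_{j=1}^N\br{i-j}^{-2}\le cF_i^* .
\end{equation}
Thus $[f-P_n]_i\le cF_i^*$ for every $i$. By \eqref{discrete} and Lemma~\ref{maximal},
\[
\norm{f-P_n}{p,w_n}\le c\norm{F^*}{p,w_n}\le c\norm{F}{p,w_n},
\]
and \eqref{fubini} finishes the proof.
\end{proof}

\section{Markov--Bernstein type estimates}\label{mb}

For $Q\in\Pi_{2N}$ and $\nu\ge0$, the classical inequalities of Markov and Bernstein (see \cite[Chapter 4]{DL}) give
\begin{equation}\label{markov}
\rho_N(x)^\nu|Q^{(\nu)}(x)|\le c(\nu)\norm{Q}{\infty},\qquad|x|\le1,
\end{equation}
where $\norm{\cdot}{\infty}$ is the uniform norm on $[-1,1]$. (For $\nu\ge1$, Markov's inequality bounds $|Q^{(\nu)}(x)|$ by $(2N)^{2\nu}\norm{Q}{\infty}$. Bernstein's inequality, applied successively on the intervals $y^2\le1-k\varphi(x)^2/\nu$, $0\le k<\nu$, bounds it by $(2N\sqrt\nu/\varphi(x))^\nu\norm{Q}{\infty}$.)

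The next lemma is a version of Dzyadyk's pointwise inequality with local means on the right. We prove it by the familiar device of multiplying by a localized polynomial.

\begin{lemma}\label{bernstein}
Let $0<p\le\infty$, $b>0$, $\nu\ge0$, $N\in\N$ and $P\in\Pi_N$. Then
\[
\rho_N(x)^\nu|P^{(\nu)}(x)|\le c\max_{1\le j\le N}\br{i-j}^{-b}[P]_j,\qquad x\in I_i .
\]
\end{lemma}

\begin{proof}
Let $u:=u_i$ come from Lemma~\ref{partition} with $d=N$, and put $Q:=Pu\in\Pi_{2N}$. By Leibniz's rule,
\[
u\,\rho_N^\nu P^{(\nu)}=\rho_N^\nu Q^{(\nu)}-\sum_{l=0}^{\nu-1}\binom\nu l\bigl(\rho_N^lP^{(l)}\bigr)\bigl(\rho_N^{\nu-l}u^{(\nu-l)}\bigr).
\]
We have $\norm{u}{\infty}\le1$, and $u\ge c$ on $I_i$. Applying \eqref{markov} to $Q$ and to $u$, we obtain by induction on $\nu$ that $\rho_N^\nu|P^{(\nu)}|\le c\norm{Q}{\infty}$ on $I_i$.

Let $I_j$ contain a point where $|Q|$ is maximal. By \eqref{markov} and \eqref{lengths}, $|Q'|\le c\norm{Q}{\infty}/|I_j|$ on $I_j$. So $|Q|\ge\norm{Q}{\infty}/2$ on a subinterval of $I_j$ of length at least $c|I_j|$, and therefore
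\[
\norm{Q}{\infty}\le c[Q]_j\le c\br{i-j}^{-b}[P]_j . \qedhere
\]
\end{proof}

The following corollary completes the proof of Theorem~\ref{thmA}(i). It is not needed for $(\ast)$.

\begin{corollary}
The polynomial $P_n$ constructed in Theorem~\ref{jackson} satisfies
\[
\|\rho_n^\nu P_n^{(\nu)}\|_{p,w_n}\le c\,\tom(f,\vartheta/n)_{p,w_n}\qquad\text{for every }\nu\ge r .
\]
\end{corollary}

\begin{proof}
We keep the notation of Section~\ref{direct}. By \eqref{patch}, \eqref{chain} and \eqref{shift}, on $I_j$ we have
\[
|P_n-q_i|\le|P_n-q_j|+|q_j-q_i|\le c\br{i-j}^{a+2r}F_i^* .
\]
Apply Lemma~\ref{bernstein} to $P_n-q_i$ with $b=a+2r$. Since $q_i^{(\nu)}=0$ and $\rho_n\sim\rho_N$, we get $\rho_n^\nu|P_n^{(\nu)}|\le cF_i^*$ on $I_i$. Now use Lemma~\ref{maximal} and \eqref{fubini}.
\end{proof}

\section{Weighted approximation: the inverse theorem}\label{converse}

In this section, the number $\sigma$ is defined as follows.
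\begin{itemize}
\item If $p<\infty$, then $w$ is any doubling weight and $\sigma:=0$.
\item If $p=\infty$, then $w\in\W^{\delta,\gamma}_\Lambda$ with $\gamma\le r$, and $\sigma:=\delta$. In particular, $\sigma=1$ is admissible for every doubling weight.
\end{itemize}

\subsection{Auxiliary results}

The first lemma is the usual boundedness of differences (cf.\ \cite[Lemma 7.1]{K}).

\begin{lemma}\label{bounded}
If $0<p\le\infty$ and $g\in\Lp[-1,1]$, then $\om(g,1/n)_{p,w_n}\le c\norm{g}{p,w_n}$.
\end{lemma}

\begin{proof}
Let $0<h\le1/n$. The function $\Delta^r_{h\varphi}g$ vanishes outside the interval $D:=\{x\in(-1,1): rh\varphi(x)/2\le1-|x|\}$. On $D$, it is a linear combination of $r+1$ functions $g(y(x))$, where $y(x)=x+\lambda h\varphi(x)$ and $|\lambda|\le r/2$. For $x\in D$, we have $w_n(x)\sim w_n(y(x))$ by \eqref{slow}, and
\[
|y'(x)-1|=\frac{|\lambda hx|}{\varphi(x)}\le\frac{|x|(1-|x|)}{\varphi(x)^2}\le\frac12 .
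\]
It remains to change variables in each term.
\end{proof}

\begin{lemma}\label{poly}
If $0<p\le\infty$, $m\le n$ and $P\in\Pi_m$, then
\[
\om(P,1/n)_{p,w_n}\le c\,(m/n)^{r-\sigma}\norm{P}{p,w_m}.
\]
\end{lemma}

\begin{proof}
We use the partition of order $N=m$, and put $\eta:=\varphi/(m\rho_m)\le1$. Let $0<h\le1/n$ and $x\in I_i$. Unless it is zero, $\Delta^r_{h\varphi}P(x)$ equals $(h\varphi(x))^rP^{(r)}(\xi)$ for some $\xi\in[-1,1]$ with $|\xi-x|\le r\rho_m(x)/2$. By \eqref{near}, $\xi\in I_k$ with $|i-k|\le c$. So Lemma~\ref{bernstein} (with $b=a$), \eqref{lengths} and \eqref{shift} give $\rho_m(x)^r|P^{(r)}(\xi)|\le cP_k^*\le cP_i^*$. Hence
\[
|\Delta^r_{h\varphi}P|\le c\,(m/n)^r\,\eta^rP^*\qquad\text{a.e.}
\]
By Lemma~\ref{maximal}, it suffices to show that
\begin{equation}\label{transfer}
\norm{\eta^rP^*}{p,w_n}\le c\,(n/m)^\sigma\norm{P^*}{p,w_m}.
\end{equation}
For $p=\infty$, this follows from \eqref{class}, since $\eta^r\le\eta^\gamma$. Let $p<\infty$. The Chebyshev partition of order $m\lceil n/m\rceil\in[n,2n]$ refines that of order $m$. By \eqref{mass}, each of its intervals $I'$ satisfies $\int_{I'}w_n\sim w(I')$. Summing over $I'\subset I_i$, we get
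\[
\int_{I_i}w_n\sim w(I_i)\sim\int_{I_i}w_m .
\]
As $P^*$ is constant inside each $I_i$ and $\eta\le1$, \eqref{transfer} holds with $\sigma=0$.
\end{proof}

\subsection{Inverse theorem}

\begin{theorem}\label{inversethm}
Let $0<p\le\infty$, $f\in\Lp[-1,1]$ and $r,n\in\N$. Then
\[
\om(f,1/n)_{p,w_n}\le\frac c{n^{r-\sigma}}\Bigl(\sum_{k=1}^nk^{(r-\sigma)\theta-1}E_k(f)_{p,w_k}^\theta\Bigr)^{1/\theta}.
\]
\end{theorem}

This contains Theorem~\ref{thmA}(ii), since the right-hand side increases with $\sigma$ and the modulus increases with its step.

\begin{proof}
We use Bernstein's dyadic argument. Write $\E_k:=E_k(f)_{p,w_k}$. By \eqref{slow}, $\E_m\le c\,\E_k$ if $k\le m\le2k$. Let $2^M\le n<2^{M+1}$, and choose $R_j\in\Pi_{2^j}$ with $\norm{f-R_j}{p,w_{2^j}}=\E_{2^j}$. Again by \eqref{slow},
\[
\norm{f-R_M}{p,w_n}\le c\,\E_{2^M},\qquad\norm{R_j-R_{j-1}}{p,w_{2^j}}\le c\,\E_{2^{j-1}}.
\]
Now write
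\[
f=(f-R_M)+\sum_{j=1}^M(R_j-R_{j-1})+R_0 .
\]
The polynomial $R_0$ is constant, and the $\theta$th power of the modulus is subadditive. So Lemmas~\ref{bounded} and~\ref{poly} yield
\[
\om(f,1/n)_{p,w_n}^\theta\le c\sum_{j=0}^M\Bigl(\frac{2^j}n\Bigr)^{(r-\sigma)\theta}\E_{2^j}^\theta
\le c\sum_{j=0}^M\ \sum_{2^{j-1}<k\le2^j}\frac1k\Bigl(\frac kn\Bigr)^{(r-\sigma)\theta}\E_k^\theta . \qedhere
\]
\end{proof}

\begin{corollary}\label{main}
Let $0<p\le\infty$, $r\in\N$, $f\in\Lp[-1,1]$ and $0<\alpha<r-\sigma$. Then
\[
E_n(f)_{p,w_n}=O(n^{-\alpha})\iff\om(f,1/n)_{p,w_n}=O(n^{-\alpha}).
\]
In particular, for every doubling weight, this holds for $0<\alpha<r$ if $p<\infty$, and for $0<\alpha<r-1$ if $p=\infty$.
\end{corollary}

\begin{proof}
The implication from right to left follows from Theorem~\ref{jackson}. The other one follows from Theorem~\ref{inversethm}, because $\sum_{k=1}^nk^{\beta-1}=O(n^\beta)$ for $\beta=(r-\sigma-\alpha)\theta>0$.
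\end{proof}

This proves Theorem~\ref{thmA}(iii).

\begin{remark}\rm
Neither of the bounds $r$ and $r-1$ in Corollary~\ref{main} can be increased for the class of all doubling weights. Take $f(x)=x^r$ and $n>r$. Then $E_n(f)_{p,w_n}=0$, while $\Delta^r_{\varphi/n}f=r!\,(\varphi/n)^r$ on $[-1/2,1/2]$. For $w=1$, this gives $\om(f,1/n)_{p,w_n}\ge cn^{-r}$. For $p=\infty$ and $w(x)=|x|^{-\beta}$, $0<\beta<1$, we have $w_n(x)\sim n^\beta$ when $|x|\le1/n$, and so $\om(f,1/n)_{\infty,w_n}\ge cn^{\beta-r}$. The failure of $(\ast)$ for $p=\infty$ and $r=1$ was already noted in \cite[p.~183]{MT01}.
\end{remark}

\end{document}
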